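# Near-Exact Schedulability Tests and Priority Assignment for Global Fixed-Priority Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under global fixed-priority scheduling, the known efficient tests for sporadic tasks are pessimistic, and the known exact tests take exponential time. This paper shows that the pessimism can be made arbitrarily small in quasi-polynomial time. For every fixed number of processors and every fixed $\varepsilon>0$, we give a sufficient test for constrained-deadline tasks under any priority order. It rejects a system only if raising the density of one task by $\varepsilon$ makes the system unschedulable. The running time is quasi-polynomial in the number of tasks and in the ratio of the largest to the smallest relative deadline. For global rate-monotonic scheduling with implicit deadlines, it is quasi-polynomial in the input length. We also obtain a priority assignment that is optimal up to the same tolerance. The proofs rest on two properties of global schedules: they forget their history after a bounded number of deadlines, and a bounded number of priority levels reproduces them up to a small error.

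## 1 Introduction

A schedulability test should be safe, fast and accurate. On one processor these goals are compatible, because the worst-case release pattern is known. No such critical instant is known for sporadic tasks under global multiprocessor scheduling. The survey by Davis and Burns [14] counts the resulting weakness of the tests among the main open issues of the area.

The $\mathbf{k^2Q}$ framework of Chen, Huang and Liu [10] gives the problem a convenient form. Its tests compare the density $C_k/D_k$ of a task with a value computed from the higher-priority tasks. Each such value is a lower bound on a *critical density* $A_k$, the largest density with which the task is really schedulable. We ask whether a test can come arbitrarily close to $A_k$ without exploring exponentially many states.

**Related Work.** For uniprocessor fixed-priority scheduling, exact analysis is NP-hard [16], and Fisher and Baruah [17] give an approximation scheme. For global scheduling, sufficient tests bound the interference by the higher-priority workload in a window, e.g., [2, 4, 5, 10, 11, 19]. Their guarantees are constant speed-up factors against an optimal scheduler, such as $2.823$ for rate-monotonic (RM) scheduling [10] and $3-1/M$ for deadline-monotonic scheduling on $M$ processors [5, 11].

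Exact global tests search the state space of the system [3, 6, 18, 22]. Pruning helps considerably in practice [7, 8], but the known worst-case bounds remain exponential in the number of tasks, even on two processors. Priority assignment has a further obstacle. Davis, Bertogna and Bonifaci [13] prove that no exact global test is compatible with Audsley's algorithm.

An approximation scheme is known for *partitioned* earliest-deadline-first (EDF) scheduling with a bounded deadline ratio [9]. To our knowledge, none was known for global fixed-priority schedulability or priority assignment.

**Contributions.** Let $n$ be the number of tasks, $N$ the input length, and $R$ the ratio of the largest to the smallest relative deadline. For all fixed $M$ and $\varepsilon>0$, we prove the following.

- There is a sufficient test that accepts whenever $C_k/D_k\le A_k-\varepsilon$ for all $k$. It applies to constrained deadlines and any priority order, and takes time $2^{(\log nR)^{O(1)}}N^{O(1)}$ (Theorem 1).
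- For global RM with implicit deadlines, time $2^{(\log N)^{O(1)}}$ suffices, whatever $R$ is (Theorem 2).
- In time $2^{(\log nR)^{O(1)}}N^{O(1)}$, we can either find a schedulable priority order or certify that no order leaves a margin of $\varepsilon$ (Theorem 3).
- If the densities are bounded away from zero, or if $R$ is bounded, these algorithms have speed-up factor $1+\varepsilon$ with respect to exact analysis (Corollary 1).

The exponents depend on $M$ and $\varepsilon$ and are very large. The results concern the complexity of the problem, and the algorithms do not replace the closed-form tests of [10] in practice.

## 2 Basic Task and Scheduling Models

We consider sporadic tasks $\tau_1,\dots,\tau_n$, indexed from the highest priority to the lowest. Task $\tau_i$ has execution time $C_i$, relative deadline $D_i$ and period $T_i$. These are rational numbers with $0<C_i\le D_i\le T_i$. Its utilization is $U_i=C_i/T_i$ and its density is $C_i/D_i$. Time is continuous, and scheduling is global and preemptive on $M$ identical processors.

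**Definition 1 (Load).** A *job set* $X$ is a finite set of jobs with release times, sizes and a total priority order. Its total size is $W(X)$. A job is *active* from its release until it has executed for its size. A *background* is a right-continuous step function $b:\mathbb R\to\{0,\dots,M\}$ with finitely many steps and bounded support. At time $t$, the $M-b(t)$ highest-priority active jobs run, or all active jobs if there are fewer. The *load* is
$$h(t)=\min\{M,\ b(t)+\text{number of jobs active at }t\}.$$
An instant is *saturated* if $h(t)=M$. The background is $0$ unless stated otherwise. ∎

A job of size zero is treated as absent. At an unsaturated instant, fewer than $M$ jobs are active and all of them run. The load of any prefix of the priority order is the background for the remaining jobs.

**Definition 2 (Critical Density).** A *pattern* is a job set in which the jobs of $\tau_i$ have size $C_i$ and are released at least $T_i$ apart. Jobs are ordered by task index and then by release time. The *critical density* $A_k$ is the infimum of the unsaturated fraction of a window of length $D_k$, over all windows and all patterns of $\tau_1,\dots,\tau_{k-1}$. The *margin* of the system is
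$$\mu=\min_k\,(A_k-C_k/D_k).$$
∎

Two jobs of one task may run in parallel in this model. This can happen only after a deadline miss, so it does not affect schedulability. Executing for less than $C_i$ causes no additional misses ([20], or Lemma 1 below).

*The system is schedulable if and only if $\mu\ge0$.* Indeed, up to the first miss, a job of $\tau_k$ runs exactly when the load of $\tau_1,\dots,\tau_{k-1}$ is unsaturated, and it can be released at the start of any window. Since $A_k$ does not depend on $C_k$, a system with $\mu<\varepsilon$ becomes unschedulable when a suitable $C_k$ is raised by $\varepsilon D_k$.

## 3 Analysis Flow

Our test first checks that
$$\sum_{i=1}^nU_i\le M \tag{1}$$
and
$$\sum_{i<k}\min\{C_i,D_k\}<2MD_k\quad\text{for all }k. \tag{2}$$
It then treats one task $\tau_k$ at a time. For an integer $H\ge1$, consider the patterns of $\tau_1,\dots,\tau_{k-1}$ with all releases in $[0,HD_k)$. The *value* of such a pattern is the saturated fraction of $[(H-1)D_k,HD_k)$. Let $V_k$ be the supremum of the values. Clearly $A_k\le1-V_k$.

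Section 4.2 shows that a constant $H$ makes $1-V_k$ close to $A_k$. The main difficulty is to estimate $V_k$. Rounding the parameters is not enough, because tasks with equal parameters still have different priorities. Sections 4.3 and 4.4 overcome this and collect the tasks into few groups of interchangeable tasks. Section 4.5 evaluates the grouped system.

## 4 The Approximation Framework

### 4.1 Stability of the Load

For two loads, define $\Delta(h,h')=\int(h-h')^+\,dt$, where $x^+=\max\{x,0\}$. This quantity satisfies the triangle inequality. In any window, the saturated time of $h'$ is at least that of $h$ minus $\Delta(h,h')$.

Part (a) of the next lemma is the predictability property of Ha and Liu [20]. Part (b) uses the observation of Crandall and Tartar [12] that monotone, integral-preserving maps are nonexpansive in $L^1$.

**Lemma 1.** *Let $X$ and $X'$ consist of the same jobs in the same priority order, with sizes $c_j,c'_j$ and release times $r_j\ge r'_j$. Let $h,h'$ be their loads on backgrounds $b,b'$.*

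*(a) If $b\le b'$, and $r_j=r'_j$ and $c_j\le c'_j$ for all $j$, then every job active at time $t$ in $X$ is active at $t$ in $X'$. In particular, $h\le h'$.*

*(b) In general,*
$$\Delta(h,h')\le\Delta(b,b')+\sum_j\big((c_j-c'_j)^++r_j-r'_j\big).$$

**Proof.** By induction along the priority order, it suffices to treat one job. It runs during the first $c$ time units of $\{t\ge r:b(t)<M\}$. Its finishing time is therefore monotone in $b$ and $c$, which proves (a). Also, $\int h=\int b+c$.

For (b), let $h''$ be the load of a job with release time $r'$ and size $\max\{c,c'\}+r-r'$ on the background $\max\{b,b'\}$. This job has at least $c$ units left at time $r$, so $h''\ge h$. By (a), $h''\ge h'$. Hence
$$\Delta(h,h')\le\int(h''-h')=\Delta(b,b')+(c-c')^++r-r'.\qquad∎$$

In particular, deleting jobs costs at most their total size.

### 4.2 Bounding the Window of Interest

**Lemma 2.** *If the inequality in (2) fails for $k$, then $V_k=1$ for every $H$.*

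**Proof.** Greedily form $M$ disjoint sets of higher-priority tasks, each with $\sum\min\{C_i,D_k\}$ in $[D_k,2D_k)$. In each set, release one job per task, back to back from time $(H-1)D_k$. A job is active for at least its size, so each set has an active job throughout the window. ∎

**Lemma 3.** *For every $M$ and $\theta\in(0,1)$ there is an integer $H$ with the following property. If (2) holds and $A_i\ge C_i/D_i+\theta$ for all $i<k$, then $1-V_k\le A_k+2\theta$.*

The proof is in Appendix A. As in Baruah's limited carry-in argument [4], it starts from an unsaturated instant. It then shows that the effect of the few carry-in jobs dies out.

### 4.3 Compressing the Priority Order

**Definition 3 (Loss).** Let $h$ be the load of a job set $X$ on a background $b$. A *coloring* assigns a positive integer to every job. A priority order *respects* it if smaller colors have higher priority. The *loss* of the coloring is the maximum of $\Delta(h,h')$, where $h'$ ranges over the loads of $X$ on $b$ under the orders that respect it. ∎

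The loss is at most $W(X)$. Three rules follow from Lemma 1.

- **(R1)** Suppose that a coloring of $Y\subseteq X$ has loss $\ell$ when $Y$ is scheduled alone on $b$. Then every extension to $X$ has loss at most $\ell+W(X\setminus Y)$. Indeed, deleting $X\setminus Y$ costs at most its size, and putting it back only raises the load.
- **(R2)** Suppose that $X$ splits into parts, no two of which are ever active together. Then the loss of a coloring is at most the sum of its losses on the parts, each scheduled alone on $b$. Indeed, $h$ is the maximum of the loads of the parts. Under any other order, the load of $X$ is at least that of each part.
- **(R3)** Split the priority order into consecutive layers. Color each layer, taking the original load of the earlier layers as its background, and give the layers increasing ranges of colors. Then the loss is at most the sum of the losses of the layers, by Lemma 1(b) and induction.

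The next lemma is the core of the framework. Its constants do not depend on the number of jobs or on the range of their sizes. Deleting a small weight to obtain bounded depth is similar in spirit to fractional fragility of graphs [15].

**Lemma 4.** *For every $M$ and $\delta\in(0,1)$ there are integers $S$ and $Z$ with the following property. Every job set $X$ with sizes at most $c_{\max}$, on any background, has a random coloring with colors $1,\dots,S$ such that:*

*(a) the expected loss is at most $\delta W(X)$;*

*(b) the color of each job is uniformly distributed;*

*(c) $X$ has a fixed partition into parts of total size at most $Zc_{\max}$ that are colored independently.*

**Proof.** Assume that all sizes are positive, and let $K=\lceil3(M+2)/\delta\rceil$.

**[Step 1: Segments.]** Split $X$ according to the connected components of the union of its active intervals. We carry out the following construction in each component.

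Call an instant *calm* if it is unsaturated and some job of the component is active. Let $t_1$ be the first calm instant. Given $t_s$, let $Q_s$ be the set of jobs active at $t_s$, and let $t_{s+1}$ be the first calm instant at which all of $Q_s$ has finished. This gives $t_1<\dots<t_p$, possibly with $p=0$. The sets $Q_s$ are disjoint, and each has fewer than $M$ jobs. Put $t_0=-\infty$, $t_{p+1}=\infty$, $Q_0=Q_{p+1}=\emptyset$ and $\kappa_s=W(Q_s)$.

Every other job is active only within one interval $(t_s,t_{s+1})$. These jobs form the *segment* $Y_s$. Only jobs of $Y_s\cup Q_s\cup Q_{s+1}$ are active in this interval. A job of $Q_s$ runs at each of its calm instants, so its calm time is at most $\kappa_s$.

Let $y_s$ be the largest size in $Y_s$, or $0$ if $Y_s$ is empty. Call $Y_s$ *fluid* if
$$W(Y_s)>K(\kappa_s+\kappa_{s+1}+y_s). \tag{3}$$

**[Step 2: The order within a fluid segment hardly matters.]** Let $Y_s$ be fluid. Let $[\alpha,\beta)$ extend from its first release to its last completion in the schedule of $X$. Let $g$ be the load of $Y_s$ alone on $b$, and let $g'$ be its load under any other order.

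By connectedness, every unsaturated instant of $[\alpha,\beta)$ is calm, so $\int_\alpha^\beta(M-h)\le M\kappa_s$. By Lemma 1(a), $Y_s$ alone still finishes by $\beta$, so $\int_\alpha^\beta(h-g)\le\kappa_s+\kappa_{s+1}$.

Let $t^*$ be the supremum of the instants in $[\alpha,\beta)$ with $g'<M$, or $\alpha$ if there are none. Under the new order, fewer than $M$ jobs released before $t^*$ are unfinished at $t^*$. Hence $\int_\alpha^{t^*}(g-g')\le My_s$. Outside $[\alpha,\beta)$ we have $g=b\le g'$. Therefore
$$\Delta(g,g')\le\int_\alpha^{t^*}(M-g')\le M\kappa_s+\kappa_s+\kappa_{s+1}+My_s\le\frac{M+1}{K}W(Y_s). \tag{4}$$

**[Step 3: Recursion.]** Call a job *settled* if it belongs to some $Q_s$ or to a fluid segment. In addition, settle one largest job of every other nonempty segment. Let $P$ be the total size of the settled jobs. The unsettled jobs lie in segments that violate (3), so $W(X)-P\le2KP$. Thus
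$$W(X)-P\le\rho W(X),\qquad\rho=\frac{2K}{2K+1}. \tag{5}$$

Delete $Q_s$ and $Q_{s+1}$ for each fluid $Y_s$. This costs at most $W(Y_s)/K$. Also delete the sets $Q_s$ whose indices lie in the cheapest residue class modulo $K$. This costs at most $\sum_s\kappa_s/K$.

The instants $t_s$ of the deleted sets divide the remaining jobs into *clusters*. By Lemma 1(a), no two clusters are active together. Each fluid segment is a cluster by itself. Every other cluster contains at most $K$ segments and at most $K-1$ sets $Q_s$. It therefore has at most $KM$ settled jobs, and its total size is at most $3MK^2c_{\max}$. By (4), the deletions and the fluid clusters together cost at most $(M+2)P/K\le\delta P/3$, however their jobs are colored.

We claim that every job set, on every background, has a coloring with $(2KM+1)^j$ colors and loss at most $(\delta/3+\rho^j)W(X)$. This is trivial for $j=0$.

For $j\ge1$, split each non-fluid cluster into at most $2KM+1$ consecutive priority layers: its individual settled jobs and the sets of unsettled jobs around them. A single job has loss zero. Color the other layers by induction. Rules (R1)–(R3) and (5) bound the loss by
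$$\frac\delta3P+\Big(\frac\delta3+\rho^{j-1}\Big)(W(X)-P)\le\Big(\frac\delta3+\rho^j\Big)W(X).$$

**[Step 4: Randomization.]** Choose $j$ with $\rho^j\le\delta/3$. Put $S=\lceil3(2KM+1)^j/\delta\rceil$ and $Z=3MK^2$. Consider the top level of the recursion. Give every deleted job and every job of a fluid cluster an independent uniform color. In each other cluster, shift all colors cyclically modulo $S$ by one independent uniform offset. This gives (b) and (c).

A shift preserves the order of the colors in a cluster unless it wraps around, which has probability at most $\delta/3$. In that case, the loss of the cluster is at most its total size. By (R1) and (R2), the expected loss is at most $\delta W(X)$. ∎

### 4.4 Grouping the Tasks

**Important Notes.** In Sections 4.4 and 4.5, we assume (1) and (2), fix $k$ and $H$, and scale time so that $D_k=1$. The accuracy $\delta\le1/4$ is a power of two, and $S$ and $Z$ come from Lemma 4. In error terms, $O(\cdot)$ hides factors that depend only on $M$ and $H$. *Polylogarithmic* means at most $(\log_2 4nR)^c$, where $c$ depends only on $M$, $H$ and $\delta$.

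Capping $C_i$ and $T_i$ at $H$ does not change $V_k$, so we do this. By (1) and (2), the higher-priority tasks then have total utilization at most $3M$. Task $\tau_i$ releases at most $2HU_i$ work in $[0,H)$. Hence every pattern has total size at most $6MH$, and discarding tasks of total utilization $O(\delta)$ changes its value by $O(\delta)$. We first discard all tasks with $U_i<\delta/n$.

We also use *stretching*. Multiply all release times and sizes of a job set by $\lambda\ge1$, and delete the jobs released at or after $H$. The saturated part of $[H-1,H)$ moves into $[H-1,\lambda H)$, so the value drops by at most $(\lambda-1)H$.

**Definition 4 (Types).** Let $\bar C_i$ be $C_i$ rounded down to a multiple of the largest power of two not exceeding $\delta C_i$. Let $\phi_i$ be the largest power of two not exceeding $\delta T_i$, and let $m_i=\lceil T_i/\phi_i\rceil+1$. The *type* of $\tau_i$ is $(\bar C_i,\phi_i,m_i)$, and its *weight* is $\bar C_i/(m_i\phi_i)\le U_i$. The *frames* of the type are the intervals $[j\phi_i,(j+1)\phi_i)$ for integers $j$. ∎

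These definitions give
$$\bar C_i\ge(1-\delta)C_i,\qquad(m_i-1)\phi_i\ge T_i,\qquad m_i\phi_i\le(1+2\delta)T_i. \tag{6}$$
Since $T_i\in[1/R,H]$ and $C_i\in[\delta/(nR),H]$, the number of types is polylogarithmic.

The *scale* of $\tau_i$ is the largest power of two not exceeding $\min\{D_i,\dots,D_k\}$. It is at most $T_i$. Tasks with equal scales have consecutive priorities and form a *class*. There are at most $\log_2R+2$ classes. Let $\Theta\ge1$ bound the number of types in a class.

The next lemma cuts the priority order into pieces in which the types are evenly mixed. Its second step is an entropy version of the regularity lemma for words [1]. Its first step is the usual shifting technique [21].

**Lemma 5.** *In polynomial time, we can discard further tasks of total utilization $O(\delta)$ and partition each class into polylogarithmically many consecutive blocks. Each block is either a single "heavy" task or a "light" block divided into $S$ consecutive, possibly empty, cells. Moreover:*

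*(a) Let $w_{\beta ac}$ be the total weight of type $a$ in cell $c$ of light block $\beta$, and let $w_{\beta a}=\sum_cw_{\beta ac}$. Then $\sum_{\beta,a,c}|w_{\beta ac}-w_{\beta a}/S|=O(\delta)$.*

*(b) Let $c_\beta$ be the largest execution time in light block $\beta$, and let $d_\beta$ be its scale. Then $\sum_\beta c_\beta/d_\beta=O(\delta^3/(SZ\Theta))$.*

**Proof.** **[Step 1: Heavy and light tasks.]** Each class has a parameter $\nu$. Here $\nu=1$; Appendix B uses another choice. For a task in a class of scale $d$, put $x_i=\min\{1,C_i/(\nu d)\}$. Then
$$\sum_{i\text{ in the class}}x_i\le5M. \tag{7}$$
To see this, take an index $j$, at or after the last task of the class, with $d\le D_j<2d$. By (2), the tasks before $\tau_j$ contribute less than $4M$. Task $\tau_j$ contributes at most $1$.

Let
$$E=\Big\lceil\frac{1+\ln\Theta}{\delta^2}\Big\rceil,\qquad B=\Big\lceil\frac{S^EZ\Theta\,(1+\sum\nu)}{\delta^3}\Big\rceil,$$
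where the sum is over the classes. Since $S$ is constant, $S^E$ is polynomial in $\Theta$, and $B$ is polylogarithmic.

For some $\eta=B^{-j}$ with $0\le j<3M/\delta$, the tasks with $\eta/B<x_i\le\eta$ have total utilization at most $\delta$. Discard them. Call a task heavy if $x_i>\eta$, and light if $x_i\le\eta/B$. A light task satisfies
$$U_i\le C_i/d\le\eta\nu/B. \tag{8}$$
By (7), a class has at most $5M/\eta$ heavy tasks. They divide its light tasks into at most $6M/\eta$ consecutive runs.

**[Step 2: Mixing.]** Fix a run. Lay out its tasks in priority order as subintervals of $[0,1)$, with lengths proportional to their weights. Choose a uniform point in $[0,1)$. Let $\xi_1,\xi_2,\dots$ be its digits in base $S$, and let $a$ be the type at that point. By the chain rule for mutual information,
$$\sum_{e=1}^EI(\xi_e;a\mid\xi_1,\dots,\xi_{e-1})\le\ln\Theta.$$
Some term is therefore at most $\delta^2$. For this $e$, consider the law of $\xi_e$ given $(a,\xi_1,\dots,\xi_{e-1})$. By the inequalities of Pinsker and Jensen, its expected $\ell_1$ distance from the uniform law is at most $\sqrt2\,\delta$. The algorithm chooses the $e\le E$ that minimizes this expected distance.

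The first $e-1$ digits define the blocks, and digit $e$ defines the cells. If tasks are counted fractionally, the run contributes at most $\sqrt2\,\delta$ times its weight to the sum in (a).

Discard the fewer than $S^E$ tasks of the run that cross a cell boundary. By (8), their utilization over all runs is at most $6MS^E\sum\nu/B=O(\delta)$. Removing them changes the sum in (a) by at most twice their weight. This proves (a).

A class has at most $6MS^{E-1}/\eta$ light blocks, which is polylogarithmic. By (8), the sum in (b) is at most $6MS^{E-1}\sum\nu/B\le6M\delta^3/(SZ\Theta)$. ∎

A *group* is a heavy task, or the set of tasks of one type in one cell. There are polylogarithmically many groups.

**Definition 5 (Block and Group Patterns).** A *stream* for $q$ tasks of type $(\bar C,\phi,m)$ is a set of jobs of size $\bar C$, released in $[0,H)$, with at most $q$ releases in any $m$ consecutive frames.

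- A *block pattern* has one stream for the tasks of each type in each block. Its priority order follows the order of the blocks. The jobs of a heavy task are ordered by release time. Within a light block, the jobs may be ordered arbitrarily.
- A *group pattern* has one stream for each group. Its jobs are ordered by block, then by cell, then by a fixed order of the types, and then by release time.

Let $V_{\rm block}$ and $V_{\rm group}$ be the suprema of their saturated times in $[H-1,H)$. ∎

Since $m\phi\le2H$, the total size of a stream is at most $3H$ times the weight of its tasks. Every group pattern is a block pattern, so $V_{\rm group}\le V_{\rm block}$.

**Lemma 6.** *(a) $V_k\le V_{\rm block}+O(\delta)$. This remains true if $\tau_1,\dots,\tau_{k-1}$ are reordered in any way that keeps the tasks of different blocks in their original order.*

*(b) $V_{\rm block}\le\min\{V_k,V_{\rm group}\}+O(\delta)$.*

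**Proof.** For (a), take a pattern and delete the jobs of the discarded tasks. Stretch it by $1+2\delta$ and reduce each size to $\bar C_i$. The value drops by $O(\delta)$. By (6), each task now has at most one release in any $m_i$ consecutive frames, so the result is a block pattern.

For (b), take a block pattern. Apply Lemma 4 to each light block, with the load of the earlier blocks as its background. Assign the jobs of color $c$ to cell $c$. By (R3), the expected loss is $O(\delta)$. Here the jobs of each heavy task keep their order.

We next delete jobs to obtain a stream for every group. Fix a light block $\beta$ and a type $a$. Suppose that the block has $q$ tasks of this type, of which $q_c$ are in cell $c$. In a frame with $f$ releases, keep at most $\lfloor fq_c/q\rfloor$ jobs of color $c$. Any $m$ consecutive frames then contain at most $q_c$ such jobs.

Let $y$ be the total size of these $f$ jobs, and let $y_c$ be the total size of those with color $c$. Lemma 4 gives $\mathbb Ey_c=y/S$. It also expresses $y_c$ as a sum of independent terms in $[0,Zc_\beta]$, so $\operatorname{Var}y_c\le Zc_\beta y/S$. The expected deleted size in the frame is at most
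$$\sum_c\Big(\mathbb E\Big|y_c-\frac yS\Big|+y\Big|\frac1S-\frac{q_c}q\Big|+c_\beta\Big)\le y\Big(\delta+\sum_c\Big|\frac1S-\frac{q_c}q\Big|\Big)+\frac{2SZc_\beta}{\delta}. \tag{9}$$
Here we used $\sqrt{SZc_\beta y}\le\delta y+SZc_\beta/\delta$.

Sum (9) over frames, types and blocks. For fixed $\beta$ and $a$, the values $y$ sum to at most $3Hw_{\beta a}$, and $q_c/q=w_{\beta ac}/w_{\beta a}$. By Lemma 5(a), the first terms total $O(\delta)$. Each type in $\beta$ has $\phi>\delta d_\beta/2$, so at most $3H/(\delta d_\beta)$ of its frames meet $[0,H)$. By Lemma 5(b), the second terms also total $O(\delta)$.

Fix an outcome for which the loss plus the deleted size is $O(\delta)$. The remaining jobs retain the original value, up to $O(\delta)$, under *every* order of the jobs within the cells. One such order gives a group pattern, which proves the bound for $V_{\rm group}$.

For $V_k$, distribute the jobs of each group cyclically among its tasks, in order of release. Two jobs assigned to one task lie in frames whose indices differ by at least $m$. By (6), they are at least a period apart. The original task priorities give another order of the jobs within the cells. Raising the sizes to $C_i$ produces a pattern and does not decrease the value. ∎

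### 4.5 Evaluating the Grouped System

**Lemma 7.** *$V_{\rm group}$, and hence $V_k$, can be approximated within $O(\delta)$ in time $2^{(\log nR)^{O(1)}}N^{O(1)}$.*

**Proof.** Let $\gamma$ be the largest power of two not exceeding $\delta^2/(2nR)$. All rounded sizes and frame lengths are multiples of $\gamma$, and $\gamma\le\delta\bar C_i$. Round all release times down to multiples of $\gamma$. Every job stays in its frame, and by Lemma 1(b) the value drops by $O(\delta)$. The schedule now changes only at multiples of $\gamma$.

At each such time, record for every group:

- the numbers of releases in its current frame and in the preceding $m-1$ frames;
- its number of active jobs;
- the remaining sizes of its first $M$ active jobs.

No other active job of the group can have started, because the group is served in order of release. This state therefore determines which releases are allowed next and how the schedule evolves.

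Since $m\le2/\delta+2$, each group contributes a constant number of integers, all polynomially bounded in $nR$. There are thus $2^{(\log nR)^{O(1)}}$ states and transitions. The best value is a longest path through $H/\gamma$ layers of states, where a step has weight $\gamma$ if it is saturated and lies in $[H-1,H)$, and weight $0$ otherwise. Finally, Lemma 6 gives $|V_k-V_{\rm group}|=O(\delta)$. ∎

## 5 Applications to Sporadic Task Systems

### 5.1 Constrained-Deadline Systems

**Theorem 1.** *For all fixed $M$ and $\varepsilon\in(0,1)$, there is a deterministic test for constrained-deadline systems with a given priority order that accepts only schedulable systems and accepts every system with $\mu\ge\varepsilon$. It runs in time $2^{(\log nR)^{O(1)}}N^{O(1)}$.*

**Proof.** Let $\theta=\varepsilon/6$, and take $H$ from Lemma 3. Then choose $\delta$ so that the error in Lemma 7 is at most $\theta$. Reject if (1) or (2) fails. Otherwise compute estimates $\tilde V_k$ by Lemma 7, and accept if
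$$\frac{C_k}{D_k}\le1-\tilde V_k-4\theta\quad\text{for all }k.$$

Suppose that the test accepts. By induction on $k$, Lemma 3 applies and gives
$$A_k\ge1-V_k-2\theta\ge1-\tilde V_k-3\theta\ge C_k/D_k+\theta.$$
Hence the system is schedulable.

Conversely, the test accepts whenever (1) holds and
$$1-V_k\ge C_k/D_k+5\theta\quad\text{for all }k, \tag{10}$$
because (10) implies (2) by Lemma 2. A system with $\mu\ge\varepsilon$ is schedulable and so satisfies (1). It satisfies (10) because $A_k\le1-V_k$. ∎

### 5.2 Implicit-Deadline Systems under Global RM

**Theorem 2.** *For implicit-deadline systems under global RM, with any fixed tie-breaking, a test with the guarantee of Theorem 1 runs in time $2^{(\log N)^{O(1)}}$.*

The proof is in Appendix B.

### 5.3 Priority Assignment

**Theorem 3.** *For all fixed $M$ and $\varepsilon\in(0,1)$, there is a deterministic algorithm for constrained-deadline systems that either returns a schedulable priority order or correctly reports that no order has margin at least $\varepsilon$. It runs in time $2^{(\log nR)^{O(1)}}N^{O(1)}$.*

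**Proof.** Take $\theta$ and $H$ as in Theorem 1, and let $\delta$ be sufficiently small. Let $D_{\min}$ and $D_{\max}$ be the extreme deadlines. The *kind* of $\tau_i$ is obtained by rounding the three numbers
$$D_i,\qquad\min\{T_i,HD_{\max}\},\qquad\max\{C_i,\delta D_{\min}/n\} \tag{11}$$
down to powers of $1+\delta$. There are polylogarithmically many kinds.

Suppose that an order $\pi$ has margin at least $\varepsilon$. Mark the last position of each kind in $\pi$. For each marked position $k$, construct the blocks of Lemma 5. Cut $\pi$ before and after every marked position, and before the first task of each of these blocks. This divides the positions into at most $J$ intervals, for a polylogarithmic bound $J$ that does not depend on $\pi$.

The algorithm enumerates all tables that specify the number of tasks of each kind in each of $J$ intervals. There are $2^{(\log nR)^{O(1)}}$ tables. For each table with the correct totals, it builds any matching order and runs the test of Theorem 1. It returns an order if one is accepted. It remains to show that the order $\pi'$ built from the table of $\pi$ satisfies (10).

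Permute $\pi$ within its intervals to obtain an order $\pi''$ that has the same kind as $\pi'$ at every position. For a marked $k$, this preserves the task at position $k$, the set of tasks before it, and the order of its blocks. Lemma 6 gives
$$V_k(\pi'')\le V_k(\pi)+O(\delta). \tag{12}$$

Now take a position $i$ of $\pi'$, and let $k$ be the marked position of its kind. Then $i\le k$, because $k$ forms an interval by itself and no later interval contains this kind. We claim that
$$V_i(\pi')\le V_k(\pi'')+O(\delta). \tag{13}$$

Replace the periods and execution times by the values in (11). The new periods allow the same patterns within the horizon. The new execution times add work of at most $(H+1)\delta$ times the window length. Both sides of (13) therefore change by $O(\delta)$.

Normalize both windows to length $1$ and cap the sizes at $H$. The parameters at corresponding positions now agree within the factor $\lambda=(1+\delta)^2$. Stretch a pattern of the first $i-1$ tasks of $\pi'$ by $\lambda$. Its release times are legal for the first $i-1$ tasks of $\pi''$. Its sizes exceed the legal ones by a factor of at most $\lambda^2$, and a legal pattern has total size $O(1)$. Reducing the sizes costs $O(\delta)$, which proves (13).

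The density of task $i$ in $\pi'$ exceeds that of task $k$ in $\pi$ by at most $O(\delta)$. Since $\pi$ has margin at least $6\theta$, (12) and (13) give (10) for $\pi'$ when $\delta$ is small enough. ∎

### 5.4 Speed-Up Factors

**Corollary 1.** *Fix $M$ and $\varepsilon\in(0,1)$. Suppose that all densities are at least a constant $\kappa>0$, or that $R$ is at most a constant $R_0$. Within the same time bounds, the tests of Theorems 1 and 2 can be made to reject only if the given order is unschedulable at speed $1/(1+\varepsilon)$. The algorithm of Theorem 3 can be made to fail only if every order is unschedulable at that speed.*

**Proof.** It suffices to find a constant $\varepsilon'>0$ such that $\mu<\varepsilon'$ implies unschedulability when all execution times are multiplied by $1+\varepsilon$. If $\mu<\varepsilon'$, then for some $k$ there is a pattern with less than $C_k+\varepsilon'D_k$ unsaturated time in a window of length $D_k$. In the first case, take $\varepsilon'=\varepsilon\kappa$ and apply Lemma 1(a).

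In the second case, take $\varepsilon'=\varepsilon/((1+\varepsilon)R_0)$. Cut unsaturated intervals of total length at most $\varepsilon'D_k$ out of the time axis, so that less than $C_k$ unsaturated time remains in the window. The result is the fixed-priority schedule of the same jobs with reduced sizes. Releases of $\tau_i$ are still at least $T_i/(1+\varepsilon)$ apart, and the window has length at least $D_k/(1+\varepsilon)$. Multiply all times by $1+\varepsilon$, and apply Lemma 1(a). ∎

## 6 Conclusion and Extensions

On any fixed number of processors, global fixed-priority schedulability and priority assignment can be decided up to an arbitrarily small margin, in time quasi-polynomial in $n$ and $R$. This does not require a critical instant. A bounded history and a coarse description of the priority order suffice.

Several questions remain open. We do not know whether polynomial time is possible, or whether $M$ can be part of the input. We have removed the dependence on $R$ only for RM with implicit deadlines. Our tolerance is additive in the density, and we obtain a speed-up factor only under the assumptions of Corollary 1. Finally, Lemmas 1 and 4 hold for every job-level fixed-priority order, so they may also be useful for global EDF.

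## Appendix A: Proof of Lemma 3

Scale time so that $D_k=1$. We may assume that $A_k+\theta<1$. From any instant $t$ on, a schedule is unchanged if its unfinished jobs are released again at $t$ with their remaining sizes. We may therefore apply Lemma 1 from time $t$ on.

**[Step 1: Constants.]** For an integer $\Lambda\ge1$, put
$$L(\Lambda)=\lceil\Lambda/\theta\rceil+1,\qquad P(\Lambda)=\lceil8M^3\Lambda/\theta^2\rceil,\qquad F(\Lambda)=L(\Lambda)P(\Lambda)+2.$$
Let $\Lambda_0=1$, $\Lambda_{j+1}=\lceil2F(\Lambda_j)/\theta\rceil$ and $H=F(\Lambda_{2M})$.

By (2), fewer than $2M$ higher-priority tasks have $C_i>1$. Hence some interval $(\Lambda_j,\Lambda_{j+1}]$ with $j<2M$ contains none of their execution times. Fix $\Lambda=\Lambda_j$ and the corresponding $L$, $P$ and $F\le H$.

Call a task *short* if $C_i<\theta/(2M)$, *long* if $C_i>\Lambda$, and *medium* otherwise. A long task has $C_i>2F/\theta$. By (2), there are fewer than $4M^2/\theta$ medium tasks.

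**[Step 2: The first bad window.]** Take a pattern $X$ in which some unit window has less than $A_k+\theta$ unsaturated time. By continuity, there is a first time $z$ at which $[z-1,z)$ has exactly $A_k+\theta$ unsaturated time. Delete the jobs released at or after $z$. We use three facts.

1. Every unit window ending by $z$ has at least $\theta$ unsaturated time.
2. Consequently, a short or medium job that is active at $t\le z$ was released after $t-(L-1)$.
3. Since $A_i\ge C_i/D_i+\theta$, every job of $\tau_i$ finishes at least $\theta D_i$ before its deadline. Jobs of one task therefore never overlap. For a long task, $\theta D_i>2F$, so at most one of its jobs is active in $[z-F,z]$.

Choose an unsaturated instant $t_0\in[z-F,z-F+1)$. Form $X'$ from the jobs released at or after $t_0$. For each long job released earlier and still active at $t_0$, add a job of full size at $t_0$. By Fact 3, $X'$ is a pattern.

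Let $h_i$ and $h'_i$ be the loads of $\tau_1,\dots,\tau_{i-1}$ in $X$ and $X'$. Fewer than $M$ jobs are active in $X$ at $t_0$, and those missing from $X'$ have size at most $\Lambda$. Lemma 1 gives
$$\int_{t_0}^z(h_i-h'_i)^+\le M\Lambda\quad\text{for all }i\le k.$$

**[Step 3: The difference dies out.]** Sum this bound over the medium tasks, and divide $[z-F+1,z-1)$ into $P$ intervals of length $L$. One of these intervals, $I$, satisfies
$$\sum_{\tau_i\text{ medium}}\int_I(h_i-h'_i)^+\le\frac{4M^3\Lambda}{\theta P}\le\frac\theta2. \tag{14}$$

Choose an instant $t_1$ in the last unit of $I$ that is unsaturated in $X$. Cap the remaining sizes at $t_1$ at $z-t_1$, which changes neither schedule before $z$. The *deficit* of a job is the positive part of its remaining size in $X$ minus its remaining size in $X'$. Only jobs active in $X$ can have a deficit, and there are fewer than $M$ of them.

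- The short jobs have total deficit at most $\theta/2$.
- An active job of a medium task $\tau_i$ was released in $I$, by Fact 2, so it also belongs to $X'$. Whenever it runs in $X'$ but waits in $X$, we have $h_i=M>h'_i$. By (14), the medium jobs have total deficit at most $\theta/2$.
- An active long job has at least $C_i-F\ge F\ge z-t_1$ units left in $X'$ before capping. Its deficit is zero.

Lemma 1, applied from $t_1$ on, shows that $X'$ has at most $A_k+2\theta$ unsaturated time in $[z-1,z)$. All its releases lie in $[z-H,z)$. Hence $1-V_k\le A_k+2\theta$. ∎

## Appendix B: Proof of Theorem 2

It suffices to estimate $V_k$ within $O(\delta)$ in the stated time. With $D_k=1$, all higher-priority periods are at most $1$. Nothing is capped, and the total weight is at most $M$. A class of scale $d$ consists of the tasks with $T_i\in[d,2d)$, so its number of types is logarithmic in $n$.

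In Lemma 5, choose $\nu=\sum C_i/d$, where the sum is over the class. Then the $x_i$ of a class sum to $1$, so (7) holds. Moreover, $\sum\nu\le2M$. The proofs of Lemmas 5 and 6 now apply unchanged and give $(\log n)^{O(1)}$ groups *per class*. There may be many classes, so we need a new way to estimate $V_{\rm group}$.

**[Step 1: Bands.]** Let $\omega$ be the smallest power of two with $\omega\ge4N/\delta^2$. For an integer $z\ge1$, a class is *near* $z$ if $\omega^{-2z-1}<d\le\omega^{-2z+1}$. For some residue modulo $1/\delta$, the classes near the integers with this residue have total weight at most $M\delta$. Discard them.

Let $\gamma_0>\dots>\gamma_p$ be the numbers $\omega^{-2z}$ for this residue, up to the first that is smaller than every $d/\omega$. Then $p=O(N)$. Band $0$ consists of the classes with $d>\gamma_0$. For $s\ge1$, band $s$ consists of those with $\gamma_s<d<\gamma_{s-1}$. Bands may be empty, and a larger index means a higher priority. In band $s$ we have $d>\omega\gamma_s$, and also $d\le\gamma_{s-1}/\omega$ if $s\ge1$.

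The *ticks* of band $s$ are the aligned intervals of length $\gamma_s$. For $s\ge1$, its *epochs* are the ticks of band $s-1$. Band $0$ has the single epoch $[0,H)$. An epoch has at most $H\omega^{2/\delta}$ ticks, and a band has $(\log N)^{O(1)}$ groups. The sizes and frame lengths in band $s$ are multiples of $\gamma_s$, and $\gamma_s\le\delta\bar C_i$. For $s\ge1$, the frame lengths divide the epoch length.

Let $s\ge1$ and $d^*=\gamma_{s-1}/\omega$. Every type in bands $s,\dots,p$ has $m\phi\le4d^*$. In an interval of length $x$, these bands therefore release work at most
$$Mx+8Md^*. \tag{15}$$
When their load is unsaturated, their backlog is at most $2Md^*$. While it is saturated, they execute work at rate $M$. By (15), their backlog never exceeds $10Md^*$.

**[Step 2: Independent epochs.]** Move every release back to the start of its tick. For $s\ge1$, delete the releases of band $s$ in the last $4\gamma_{s-1}/\omega$ time units of each epoch. By Lemma 1 and (15), this costs $O(\delta+p/\omega)=O(\delta)$. Call the resulting group patterns *tidy*. In a tidy pattern, the releases in any $m$ consecutive frames lie in one epoch. The releases in different epochs can thus be chosen independently.

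We evaluate a tidy pattern from band $p$ down to band $0$, with three modifications.

1. A job that completes during a tick stays active until the tick ends.
2. For $s\ge1$, unfinished jobs of band $s$ are aborted at the end of their epoch.
3. After band $s\ge1$ is added, the time spent at each positive load level in an epoch is rounded down to a multiple of $\gamma_{s-1}/\omega$. The load is set to $0$ on the remainder.

We bound the $L^1$ error that band $s$ adds. With Modification 2 alone, the map from background to load is nonexpansive, by Lemma 1 applied to each epoch. On the true background, it changes the load in an epoch by at most the true backlog at the start of that epoch. These changes total $O(1/\omega)$. Modification 1 has the same effect as enlarging each job by at most $\gamma_s\le\delta\bar C_i$. Modification 3 adds $O(1/\omega)$.

Summing over the bands, the modified load is within $O(\delta+p/\omega)=O(\delta)$ of the true load. It therefore suffices to maximize the modified value over tidy patterns.

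**[Step 3: Dynamic programming.]** A *histogram* records the time spent at each load level. For $s\ge1$, let $\mathcal H_s$ be the set of rounded histograms that bands $s,\dots,p$ can produce in one epoch of band $s$. It has at most $(\omega+1)^M$ elements. Let $\mathcal H_{p+1}$ contain only the histogram of the zero load.

By the independence of epochs, each tick of band $s$ can have any background histogram in $\mathcal H_{s+1}$. The active jobs of band $s$ do not change within a tick. The $j$-th of them in priority order runs exactly when the background is at most $M-j$. Hence the background histogram determines both the executed amounts and the new histogram. All these quantities are multiples of $\gamma_s/\omega$.

Use the states of Lemma 7 for the groups of band $s$, together with the histogram accumulated so far in the epoch. A transition chooses the releases at one tick and an element of $\mathcal H_{s+1}$. This computes $\mathcal H_s$ from $\mathcal H_{s+1}$ in time $2^{(\log N)^{O(1)}}$. For band $0$, the same program maximizes the saturated time in $[H-1,H)$. There are $O(N)$ bands, so the total time is $2^{(\log N)^{O(1)}}$. The rest of the test is as in Theorem 1. ∎
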